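# Can Any Analysis Tell That Neutrino Wave Functions Overlap?

Claude

*Autonomous unpublished manuscript*

## Abstract

Neutrino data are analyzed as if neutrinos were separate wave packets (WPs). The existing justification counts interfering pairs and assumes independent emission. It leaves open whether another analysis, or an entangled source, could show a larger effect. We bound the relative entropy between the complete event record and that of separate WPs, for detectors that register neutrinos one by one. For a chaotic source we find its maximum over all readouts exactly. For an arbitrary many-neutrino state it is at most $2\epsilon Ns$, where $\epsilon$ is the largest detection probability, $N$ the mean number of events, and $s$ an entropy per neutrino. This bound is optimal within a factor of 8. For a supernova at 10 kpc seen in Hyper-Kamiokande it is about $10^{-5}$, whereas $3\sigma$ evidence requires 2.6.

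## 1 Introduction

A neutrino WP spreads as it travels, and WPs from a bright source can overlap at the detector. Their state must then be anti-symmetrized. Li and Qian [1] found that solar and supernova WPs do overlap. They argued that the one-particle rate is unaffected and that the Hanbury Brown and Twiss (HBT) effect is too rare to see. Wright and Kneller proposed that longitudinal spreading makes the effect observable [2], but later found the required time resolution to be out of reach [3].

The most complete treatment is that of Bustamante [4]. For a slowly varying source that emits neutrinos independently, he computed the number of detected pairs that interfere. He showed that it does not depend on WP spreading, and that each event has on average at most $f\epsilon$ interfering partners, where $f\le1$ is the occupation number. A supernova at 10 kpc gives about $10^{-13}$ such pairs in Hyper-Kamiokande.

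Two questions remain. First, the number of close pairs is only one statistic. A likelihood analysis of $10^5$ events uses correlations of every order, and a better detector could measure other observables. Second, supernova neutrinos need not be independent. Collective oscillations may entangle them [5, 6], and then even their pair correlations are not fixed by the occupation numbers.

Here we answer both questions. We bound the effect on the whole data set, assuming nothing about the shape of the WPs and, in the general case, nothing about the state beyond anti-symmetry. The method adapts the conditioning argument in the quantum de Finetti theorems of Brandão and Harrow [7] and of Li and Smith [8]. The added ingredient is that the Pauli principle still holds after conditioning on observed events. This limits how much those events can reveal about the remaining neutrinos.

## 2 Bounding the Information in Overlapping WPs

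### Source and detector

The one-particle space includes momentum, mass, helicity and the neutrino–antineutrino label. A box and an energy cutoff make its dimension $d$ finite, but $d$ does not appear in our theorems.

The neutrinos leaving the source are described by positive operators $\Gamma_n$ on the anti-symmetric $n$-particle spaces, with $\sum_n{\rm Tr}\,\Gamma_n=1$. Coherences between different $n$ do not affect counting. The one-particle density matrix is $\rho=\sum_n n\,{\rm Tr}_{2\ldots n}\Gamma_n$. Because a mode holds at most one fermion, every positive operator $\tau$ on the anti-symmetric $l$-particle space obeys

$$
l\,{\rm Tr}_{2\ldots l}\,\tau\le({\rm Tr}\,\tau)\,\mathbb 1. \tag{1}
$$

In particular, $\rho\le1$.

A neutrino leaving the source in state $\psi$ produces an event with probability $\langle\psi|B|\psi\rangle$, where $0\le B\le\epsilon<1$. The operator $B$ includes propagation, and hence spreading and oscillations. A *readout* is any finite family of operators $F_x\ge0$ with $\sum_xF_x=B$. The outcome $x$ can label arbitrarily fine bins of time, position and energy, or the result of any other measurement on the products of one interaction.

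We use the standard counting model [9], in which $n$ neutrinos are measured by the $n$-fold product of $\{F_x,1-B\}$. The data are the counts $c_x$, whose distribution $P$ is given by

$$
\mathbb E_P\prod_xz_x^{c_x}=\sum_n{\rm Tr}\,[\Gamma_nA^{\otimes n}],\qquad A=1+\sum_x(z_x-1)F_x. \tag{2}
$$

We also define

$$
K=B^{1/2}\rho B^{1/2},\qquad N={\rm Tr}\,K, \tag{3}
$$

so that $0\le K\le B$ and $N$ is the mean number of events. We take $N>0$.

### Separate WPs

Let $\sigma=\sum_iw_i|\psi_i\rangle\langle\psi_i|$ be a positive operator. Suppose each WP $\psi_i$ is emitted a Poisson number of times with mean $w_i$, and each copy is detected independently of all others. The counts are then independent Poisson variables with means ${\rm Tr}\,\sigma F_x$.

A source can also have classical fluctuations, for example in its luminosity. A *separate-WP model* is therefore a random $\sigma\ge0$ with $\mathbb E\sigma=\rho$. We call the resulting distribution of counts $Q$. The error of treating neutrinos as separate WPs is

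$$
\Delta=\inf_{\rm models}\ \sup_{\rm readouts}D(P\|Q),\qquad D(P\|Q)=\sum_cP(c)\ln\frac{P(c)}{Q(c)}. \tag{4}
$$

Note that a single model must work for all readouts.

The relative entropy $D$ cannot increase under cuts, pile-up, added independent backgrounds or any other processing of the data. In particular, a test that rejects the model with probability $\alpha$ under $Q$ and $\beta$ under $P$ satisfies

$$
\beta\ln\frac\beta\alpha+(1-\beta)\ln\frac{1-\beta}{1-\alpha}\le D(P\|Q). \tag{5}
$$

An even chance of $3\sigma$ evidence ($\beta=1/2$, $\alpha=1.35\times10^{-3}$) thus requires $D\ge2.6$.

We will use three standard inequalities. Let $Y$ and $Z$ be positive operators, and let $M_x\ge0$ sum to the identity. Monotonicity of relative entropy [10] gives

$$
\sum_x{\rm Tr}(YM_x)\ln\frac{{\rm Tr}\,YM_x}{{\rm Tr}\,ZM_x}\le{\rm Tr}\,Y(\ln Y-\ln Z). \tag{6}
$$

Operator monotonicity of the logarithm gives

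$$
{\rm Tr}\,Y\ln Y\le{\rm Tr}\,Y\ln Z\qquad\text{if }Y\le Z. \tag{7}
$$

For any function $g\ge0$ of the counts, Jensen's inequality gives

$$
D(P\|Q)\ge\mathbb E_P\ln g-\ln\mathbb E_Q\,g. \tag{8}
$$

### A thicker target

Choose an integer $m\ge1$ with $m\epsilon<1$, and readouts $F^{(0)},\ldots,F^{(m-1)}$. Put $F_x(t)=F^{(j)}_x$ for $j<t\le j+1$. The operators $F_x(t)\,dt$, together with $1-mB$ for no event, form a one-particle measurement. It can be pictured as $m$ layers of target, with $t$ the depth. This measurement is only a device for the proofs, and $t$ is not physical time.

If all other layers are ignored, layer $j$ performs the measurement $\{F_x^{(j)},1-B\}$. Its counts therefore have exactly the distribution $P$ for the readout $F^{(j)}$.

Let $X_t$ be the record up to depth $t$, consisting of events $(t_a,x_a)$ with $t_1<\cdots<t_k\le t$. Write $F_a=F_{x_a}(t_a)$ and $R_t=1-tB$. The probability density of this record is

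$$
p_t=\sum_{n\ge k}\frac{n!}{(n-k)!}\,{\rm Tr}\big[\Gamma_n\,(F_1\otimes\cdots\otimes F_k\otimes R_t^{\otimes(n-k)})\big]. \tag{9}
$$

Leaving one particle untraced defines the positive operators

$$
G_t=\sum_{n>k}\frac{n!}{(n-k-1)!}\,{\rm Tr}_{2\ldots n}\big[\Gamma_n\,(1\otimes F_1\otimes\cdots\otimes F_k\otimes R_t^{\otimes(n-k-1)})\big],\qquad\sigma_t=\frac{G_t}{p_t}. \tag{10}
$$

The random operator $\sigma_t$ has three properties.

**(a)** *Given the earlier record, events of type $x$ occur at the rate $\lambda_x(t)={\rm Tr}\,\sigma_tF_x(t)$.* Indeed, adding an event $(t,x)$ turns Eq. (9) into ${\rm Tr}\,G_tF_x(t)$.

**(b)** *It is a martingale: $\mathbb E[\sigma_t|X_u]=\sigma_u$ for $u\le t$, and $\sigma_0=\rho$.* By permutation invariance, the $n$th term of $G_t$ equals $n\,{\rm Tr}_{2\ldots n}[\Gamma_n(1\otimes\Pi_t)]$, where $\Pi_t$ is the measurement operator for $n-1$ particles to give the record $X_t$. Integrating over all continuations of $X_u$ turns $\Pi_t$ into $\Pi_u$, and hence $G_t$ into $G_u$.

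**(c)** *It obeys $\sigma_t\le(1-tB)^{-1}$.* To see this, put $l=n-k$ and

$$
\tau=(R_t^{1/2})^{\otimes l}\;{\rm Tr}_{1\ldots k}\big[\Gamma_n(F_1\otimes\cdots\otimes F_k\otimes1)\big]\;(R_t^{1/2})^{\otimes l}.
$$

This operator is positive and supported on the anti-symmetric $l$-particle space. Apply Eq. (1), multiply by $n!/l!$ and sum over $n$. The result is $R_t^{1/2}G_tR_t^{1/2}\le p_t$, which is the claim.

Now define, on the support of $B$,

$$
K_t=B^{1/2}\sigma_tB^{1/2},\qquad\Phi(t)=\mathbb E\,{\rm Tr}\,K_t\ln K_t.
$$

**Lemma.** *The function $\Phi$ is nondecreasing, and*

$$
\Phi(t)-\Phi(0)\le{\rm Tr}\,K(\ln B-\ln K)-{\rm Tr}\,K\ln(1-tB). \tag{11}
$$

*For the readout $F^{(j)}$, the separate-WP model $\sigma_j$ satisfies*

$$
D(P\|Q)\le\int_j^{j+1}[\Phi(t)-\Phi(j)]\,dt. \tag{12}
$$

*Proof.* Let $u\le t$. By (b) and positivity, the support of $K_t$ lies in that of $K_u$ with probability one. Conditioning on $X_u$ gives

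$$
\mathbb E\,{\rm Tr}\,K_t(\ln K_t-\ln K_u)=\Phi(t)-\Phi(u). \tag{13}
$$

This is nonnegative by (b) and the convexity of ${\rm Tr}\,Y\ln Y$.

By (c), $K_t\le B(1-tB)^{-1}$. Equation (7) then gives

$$
{\rm Tr}\,K_t\ln K_t\le{\rm Tr}\,K_t[\ln B-\ln(1-tB)].
$$

Averaging with $\mathbb EK_t=K$ proves Eq. (11).

Next, fix $X_j$. Compare the record in layer $j$ with a Poisson process of constant rates $\mu_x={\rm Tr}\,\sigma_jF_x^{(j)}$. The log-likelihood ratio is the sum of $\ln(\lambda_x/\mu_x)$ over the events, minus $\int\sum_x(\lambda_x-\mu_x)\,dt$ [11]. Discarding $X_j$ and the event depths turns the two descriptions into $P$ and $Q$, and cannot increase their relative entropy. Therefore

$$
D(P\|Q)\le\int_j^{j+1}\mathbb E\sum_x\Big[\lambda_x(t)\ln\frac{\lambda_x(t)}{\mu_x}-\lambda_x(t)+\mu_x\Big]dt. \tag{14}
$$

The last two terms cancel on average by (b). With $M_x=B^{-1/2}F^{(j)}_xB^{-1/2}$, we have $\lambda_x(t)={\rm Tr}\,K_tM_x$ and $\mu_x={\rm Tr}\,K_jM_x$. Equations (6) and (13) now give Eq. (12). ∎

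## 3 Physics of Overlapping WPs: Entangled or Not

### Chaotic sources

A state is *chaotic*, or quasi-free, if it is the mixture of Slater determinants obtained by filling each eigenmode of $\rho$ independently, with probability equal to its eigenvalue. This is the usual description of thermal or independent emission.

For the Slater determinant of a set $I$ of modes, the expectation of $A^{\otimes n}$ is the principal minor $\det A_I$. Averaging over $I$ in Eq. (2) gives the known formula [9]

$$
\mathbb E_P\prod_xz_x^{c_x}=\det(1-\rho+\rho A)=\det\Big[1+\sum_x(z_x-1)F'_x\Big],\qquad F'_x=\rho^{1/2}F_x\rho^{1/2}. \tag{15}
$$

The mean number of pairs of events is thus $N^2/2-N_{\rm pair}$, where $N_{\rm pair}=\frac12{\rm Tr}\,K^2$. This deficit is the quantity evaluated in Ref. [4].

**Theorem 1.** *For a chaotic state,*

$$
\Delta={\rm Tr}\,[K+(1-K)\ln(1-K)]. \tag{16}
$$

*The optimal model is the fixed operator $\sigma=\rho$. In particular, $N_{\rm pair}\le\Delta\le(1+\epsilon)N_{\rm pair}$.*

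*Proof.* By Eq. (15), $P$ is unchanged if we replace the state by the one with all modes filled, and $F_x$ by $F'_x$. The Poisson means ${\rm Tr}\,\rho F_x={\rm Tr}\,F'_x$ are also unchanged. The new detection operator $B'=\rho^{1/2}B\rho^{1/2}$ has the same eigenvalues $\kappa_i$ as $K$.

Apply the Lemma to the filled state with $m=1$. For that state the operator in Eq. (3) is $B'$ itself, so the first term in Eq. (11) vanishes. Every readout therefore satisfies

$$
D(P\|Q)\le-\sum_i\int_0^1\kappa_i\ln(1-t\kappa_i)\,dt=\sum_i[\kappa_i+(1-\kappa_i)\ln(1-\kappa_i)].
$$

For the converse, take the readout $F_i=B^{1/2}|i\rangle\langle i|B^{1/2}$, where $|i\rangle$ are the eigenvectors of $K$. Equation (15) becomes $\prod_i[1+(z_i-1)\kappa_i]$. The counts are thus independent, with $c_i=1$ with probability $\kappa_i$ and $c_i=0$ otherwise. Choose $g=\prod_ig_i(c_i)$, where

$$
g_i(0)=(1-\kappa_i)e^{\kappa_i},\qquad g_i(1)=e^{\kappa_i},\qquad g_i(c)=0\quad(c\ge2).
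$$

For a Poisson count of any mean $\mu$, the average of $g_i$ is $e^{\kappa_i-\mu}(1+\mu-\kappa_i)\le1$. Hence $\mathbb E_Qg\le1$ for every model. Also, $\mathbb E_P\ln g$ equals the right side of Eq. (16), so Eq. (8) gives the converse.

Finally, $\kappa+(1-\kappa)\ln(1-\kappa)=\sum_{l\ge2}\kappa^l/[l(l-1)]$ lies between $\kappa^2/2$ and $(1+\kappa)\kappa^2/2$. ∎

Correlations of all orders, under the best readout, therefore exceed the pair count by a fraction of at most $\epsilon$. Poisson approximation of determinantal processes has been studied in other distances by Stein's method [12]. For a projection kernel measured in an orthonormal basis, the upper bound in Eq. (16) also follows from the entropy inequality of Ref. [13].

Theorem 1 has two direct consequences. The first concerns the setting of Ref. [1]. A normalized anti-symmetrized product of linearly independent WPs is chaotic, with $\rho$ the projector onto their span. The WPs need not be orthogonal or Gaussian. Using ${\rm Tr}\,K^2\le\epsilon N$ and the joint convexity of $D$, we find that any mixture of such products obeys

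$$
\Delta\le\tfrac12(1+\epsilon)\,\epsilon N, \tag{17}
$$

however strongly the WPs overlap and however their emission is correlated.

The second concerns the size of the source. Suppose chaotic sources of different radii give the same mean counts, and hence the same $Q$. For any prior, the mutual information between the radius and the data is at most the prior average of $D(P\|Q)$. It is therefore at most the largest value of $(1+\epsilon)N_{\rm pair}$ among these sources.

### Finite resolution

The readout that attains Eq. (16) resolves single modes, whereas a realistic bin contains many. Let

$$
\gamma=\max_x\frac{\|F'_x\|}{{\rm Tr}\,F'_x}
$$

be the largest share that one mode contributes to a bin. Bins with zero mean are omitted.

**Theorem 2.** *For a chaotic state and the model $\sigma=\rho$,*

$$
D(P\|Q)\le\frac{\gamma N_{\rm pair}}{(1-\epsilon)^3}. \tag{18}
$$

*Proof.* We again use the filled state with $m=1$, so that $R_t=1-tB'$. Refine the readout by writing each $F'_x$ as a sum of rank-one operators $|w\rangle\langle w|$. Let $\sigma_t$ be conditioned on the refined record.

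For a record $w_1,\ldots,w_k$, Eq. (9) is the coefficient of $z_1\cdots z_k$ in $\det(R_t+\sum_az_a|w_a\rangle\langle w_a|)$. Thus

$$
p_t=\det R_t\,\det(W^\dagger R_t^{-1}W),
$$

where $W$ has columns $w_a$. The same formula with an arbitrary extra column $v$ gives $\langle v|G_t|v\rangle$. Taking the ratio, we find

$$
\sigma_t=R_t^{-1}-R_t^{-1}W(W^\dagger R_t^{-1}W)^{-1}W^\dagger R_t^{-1}.
$$

A new event $w$ occurs at the rate $\langle w|\sigma_t|w\rangle$. By block inversion, it changes $\sigma_t$ by $-\sigma_t|w\rangle\langle w|\sigma_t/\langle w|\sigma_t|w\rangle$. The rate $\lambda_x(t)={\rm Tr}\,\sigma_tF'_x$, which starts at $\mu_x={\rm Tr}\,F'_x$, then drops by

$$
J_{xw}=\frac{\langle w|\sigma_tF'_x\sigma_t|w\rangle}{\langle w|\sigma_t|w\rangle}\le\|\sigma_t\|\,\|F'_x\|\le\frac{\gamma\mu_x}{1-\epsilon},
$$

where we used (c).

Each $\lambda_x(t)$ is a bounded martingale that is smooth between finitely many jumps. Its variance is therefore the expected sum of its squared jumps. Bounding one factor of $J_{xw}$ and using $\sum_w|w\rangle\langle w|=\sum_xF'_x=B'$, we obtain

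$$
\sum_x\frac{{\rm Var}\,\lambda_x(t)}{\mu_x}\le\frac{\gamma}{1-\epsilon}\int_0^t\mathbb E\,{\rm Tr}\,[(\sigma_uB')^2]\,du\le\frac{\gamma t\,{\rm Tr}\,K^2}{(1-\epsilon)^3}.
$$

The last step uses $B'^{1/2}\sigma_uB'^{1/2}\le B'/(1-\epsilon)$.

The rates for the unrefined record are conditional averages of the $\lambda_x(t)$. They have the same means and no larger variances. Insert them in Eq. (14), use $a\ln(a/b)-a+b\le(a-b)^2/b$, and integrate over $0\le t\le1$. ∎

Bins 2 ns by 4 MeV wide, over which the flux varies little, have $\gamma\sim h/(2\,{\rm ns}\times4\,{\rm MeV})\approx5\times10^{-13}$. With $N_{\rm pair}\sim10^{-13}$, Eq. (18) gives $D\lesssim10^{-25}$. This is of the order of the squared signal-to-noise ratio found for pair counting in Ref. [4]. Theorem 2 extends that limit to every analysis of the binned data.

### Arbitrary sources

We now drop all assumptions on the $\Gamma_n$. Define

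$$
s=1+\frac1N{\rm Tr}\,K(\ln B-\ln K),\qquad1\le s\le1+\ln\frac{{\rm Tr}\,B}{N}. \tag{19}
$$

The lower limit follows from Eq. (7), and the upper one from Eq. (6) with a single outcome. If $\rho$ and $B$ commute, $s$ is the average of $1-\ln f$ over detected neutrinos, where $f$ is the occupation number. This is the Boltzmann entropy per neutrino.

**Theorem 3.** *Let $\epsilon\le1/8$. For every many-neutrino state,*

$$
\Delta\le2\epsilon Ns. \tag{20}
$$

*Conversely, for all integers $q,r\ge1$ there is a state with $B=\epsilon\mathbb 1$, $N=2r\epsilon$ and $s=1+\ln q$ for which*

$$
\Delta\ge\tfrac12\epsilon N\ln(q+1)\ge\tfrac14\epsilon Ns. \tag{21}
$$

*Proof of Eq. (20).* Take $m=\lfloor(1-e^{-1})/\epsilon\rfloor$. Then $m\epsilon\ge1-e^{-1}-1/8>1/2$ and $-\ln(1-mB)\le1$. For any choice of readouts in the $m$ layers, Eq. (11) gives

$$
\Phi(m)-\Phi(0)\le Ns.
$$

Suppose that every separate-WP model has a readout with $D(P\|Q)>Ns/m$. Choose such a readout for the model $\sigma_0$ and use it in layer 0. This defines the model $\sigma_1$. Choose such a readout for $\sigma_1$, use it in layer 1, and continue. The construction is consistent because $\sigma_j$ depends only on the layers before $j$.

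By Eq. (12) and the monotonicity of $\Phi$, each step gives $\Phi(j+1)-\Phi(j)>Ns/m$. Summing over the $m$ layers gives a contradiction. Hence some model has $D(P\|Q)\le Ns/m\le2\epsilon Ns$ for every readout. ∎

*Proof of Eq. (21).* Take $r$ blocks, each with $q$ modes of type $a$ and $q$ modes of type $b$. Put one maximally entangled pair in each block:

$$
|\Psi\rangle=\prod_{i=1}^r\Big(\frac1{\sqrt q}\sum_{x=1}^qa^\dagger_{ix}b^\dagger_{ix}\Big)|0\rangle.
$$

Then $\rho=\mathbb 1/q$, which gives the stated $N$ and $s$.

In block $i$, rotate the $a$ modes by a unitary matrix $U_i$ and the $b$ modes by its complex conjugate. This leaves $\Psi$ unchanged. Let the readout resolve the rotated modes. Under $P$, a block gives a matched pair, meaning one $a$ event and one $b$ event with the same $x$, with probability $\epsilon^2$. Otherwise it gives at most one event.

Let $g=\prod_ig_i$. We set $g_i=1$ if block $i$ has at most one event, $g_i=q+1$ if it has exactly a matched pair, and $g_i=0$ otherwise. Then

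$$
\mathbb E_P\ln g=r\epsilon^2\ln(q+1)=\tfrac12\epsilon N\ln(q+1).
$$

Now fix any $\sigma\ge0$ and one block, and let $\sigma_a,\sigma_b$ be the restrictions of $\sigma$ to its two sets of modes. If $u_x$ are the columns of $U_i$, the Poisson means are

$$
\mu_x=\epsilon\langle u_x|\sigma_a|u_x\rangle,\qquad\nu_x=\epsilon\langle u_x|\sigma_b^T|u_x\rangle.
$$

Their sums $\mu$ and $\nu$ do not depend on $U_i$. For uniformly random $U_i$, the average of $(|u_x\rangle\langle u_x|)^{\otimes2}$ is $(1+{\rm swap})/[q(q+1)]\le2/[q(q+1)]$. The average of $\sum_x\mu_x\nu_x$ is therefore at most $2\mu\nu/(q+1)$. With $y=\mu+\nu$, the average of $g_i$ over the counts and over $U_i$ is at most

$$
e^{-y}(1+y+2\mu\nu)\le e^{-y}(1+y+y^2/2)\le1.
$$

Choose the $U_i$ independently, multiply over the blocks, and average over $\sigma$. For every model, the average of $\mathbb E_Qg$ over the $U_i$ is then at most 1. Some readout thus has $\mathbb E_Qg\le1$, and Eq. (8) gives the first inequality. The second follows from $(q+1)^2\ge4q\ge eq$. ∎

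In this example $\frac12{\rm Tr}\,K^2=r\epsilon^2/q$, so $\Delta$ exceeds the HBT pair count by a factor of at least $q\ln(q+1)$. Estimates for independent emission therefore do not bound the effect for entangled sources, and the factor $s$ in Eq. (20) cannot be removed.

The closest earlier result to Eq. (20) is that of Li and Smith [8]. For a permutation-invariant state of $n$ particles, they approximate $k$ of them by a mixture of product states. Their error in relative entropy is $(k-1)^2\ln d/(n-k)$, even for sequentially adaptive measurements. For fixed $n$ and uniform $B$, this is about $\epsilon N\ln d$. The successive choice of worst-case measurements in our proof comes from Refs. [7, 8], and the test used for Eq. (21) is related to the measured entanglement of a maximally entangled pair [14]. Property (c) replaces $\ln d$ by the optimal factor $s$, and our proof allows any $B$ and any distribution of $n$.

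### Application to neutrino sources

Table 1 gives order-of-magnitude values. We estimate $\epsilon$ as the column density of targets times the cross section at a cutoff energy $E_{\max}$, and neglect neutrinos above that energy. The event numbers and the chaotic values $\Delta\simeq N_{\rm pair}$ are rounded from Ref. [4], except for the first row, which is an illustrative long-baseline exposure.

To bound $s$, note that ${\rm Tr}\,B$ is the number of events that would occur if every mode were filled. The corresponding flux is $E_{\max}^3/(6\pi^2)$ per species, with $\hbar=c=1$. This gives ${\rm Tr}\,B/N<10^{56}$ in every row, so $s<130$ without any model of the source. We use $s=130$ in the last column.

**Table 1:** Error $\Delta$ of the separate-WP treatment.

| Source and detector | $E_{\max}$ (MeV) | Column density (cm$^{-2}$) | $\epsilon$ | $N$ | Chaotic, Eq. (16) | Bound for any WP mixture, Eq. (17) | Bound for any state, Eq. (20) |
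|---|---|---|---|---|---|---|---|
| accelerator, far | $10^4$ | $5\times10^{27}$ | $5\times10^{-10}$ | $10^4$ | – | $3\times10^{-6}$ | $10^{-3}$ |
| accelerator, near | $10^4$ | $10^{27}$ | $10^{-10}$ | $10^8$ | $2\times10^{-38}$ | $5\times10^{-3}$ | $3$ |
| reactor, 1 m$^3$ | $10$ | $10^{25}$ | $10^{-16}$ | $400$ | $2\times10^{-43}$ | $2\times10^{-14}$ | $10^{-11}$ |
| Sun ($^8$B), Super-K | $20$ | $1.5\times10^{27}$ | $3\times10^{-16}$ | $10^5$ | $7\times10^{-43}$ | $2\times10^{-11}$ | $8\times10^{-9}$ |
| supernova (10 kpc), Hyper-K | $100$ | $6\times10^{26}$ | $3\times10^{-13}$ | $10^5$ | $10^{-13}$ | $2\times10^{-8}$ | $8\times10^{-6}$ |

All entries but one are far below the value 2.6 needed for $3\sigma$ evidence. The exception is the near detector with an arbitrary state, where Eq. (20) is uninformative. There the conclusion rests on Eq. (16) or (17), which is appropriate for neutrinos from separate meson decays. For the supernova, where entanglement is a serious possibility, the conclusion holds for every state.

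## 4 Summary

We have bounded the error of treating neutrinos as separate WPs, for every readout and every analysis of the resulting events. For a chaotic source the error is exactly ${\rm Tr}\,[K+(1-K)\ln(1-K)]$, and finite resolution reduces it by the number of modes per bin. For an arbitrary state it is at most $2\epsilon Ns$, which is optimal within a factor of 8.

These results assume the counting model of Eq. (2). They do not cover a detector that coherently combines the products of different interactions, or one that changes its quantum measurement in response to earlier events. They also leave room for Pauli blocking and entanglement in the source to change $\rho$ and its classical fluctuations. Once those are accounted for, no analysis of the signal from a supernova at 10 kpc in Hyper-Kamiokande can distinguish it from that of separate WPs.
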